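\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\I}{\mathrm{i}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ka}{\mathcal A}
\newcommand{\delbar}{\bar\partial}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\ad}{ad}

\title[Dolbeault cohomology via elliptic subalgebras]{Dolbeault cohomology of complex nilmanifolds via elliptic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
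\subjclass[2020]{Primary 22E25; Secondary 17B56, 32C35, 58J10}

\begin{document}

\begin{abstract}
Left-invariant forms compute the Dolbeault cohomology of a complex nilmanifold. Fino, Rollenske and Ruppenthal showed this in the presence of a suitable foliation by toroidal groups, and Hasegawa, Sillari and Tomassini recently showed it in general.

We give a short proof of the general statement. It is deduced from Nomizu's theorem by induction over the subalgebras between $\fg^{0,1}$ and $\fg_\IC$, with the Hodge theorem as the only analytic tool.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected, simply connected nilpotent real Lie group with Lie algebra $\fg$, and let $\Gamma\subset G$ be a lattice. The compact manifold $M=\Gamma\backslash G$ is called a nilmanifold. Nomizu \cite{Nom54} showed that its de Rham cohomology is already the cohomology of the finite-dimensional complex of left-invariant forms.

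An integrable left-invariant complex structure $J$ on $G$ descends to $M$ and turns it into a complex nilmanifold. The invariant forms are then bigraded, and their inclusion among all forms gives a map
\[
\phi_J\colon H^{p,q}(\fg,J)\longrightarrow H^{p,q}(M,J).
\]
It was conjectured for a long time that $\phi_J$ is always bijective. The first results \cite{Sak76,CFGU00,CF01,Rol09b} rely on holomorphic fibrations of $M$, which exist only if $J$ and $\Gamma$ are suitably related. Fino, Rollenske and Ruppenthal \cite{FRR19} were able to work with certain foliations by toroidal groups instead. They compare two pairs of spectral sequences and have to control non-Hausdorff cohomology of the leaves. Their theorem completed the case of real dimension six. Another approach, which covers nilpotent complex structures, is due to Rollenske, Tomassini and Wang \cite{RTW20}.

The full conjecture was proved in 2026 by Hasegawa, Sillari and Tomassini \cite{HST26}. They start from a theorem of Hasegawa, Rollenske, Sillari, Tomassini and Wehler, which identifies $(G,J)$ with $\IC^n$ by a polynomial biholomorphism. They then express $H^{p,q}(M,J)$ as group cohomology of $\Gamma$, pass to cocycles with polynomial values by means of H\"ormander's weighted $L^2$-estimates, and evaluate the result using rational cohomology of unipotent algebraic groups.

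Here we give a much shorter proof that $\phi_J$ is an isomorphism for every complex nilmanifold (Theorem~\ref{thm: Dolbeault}). In particular we obtain the main theorem of \cite{FRR19} and its six-dimensional application (Corollary~\ref{cor: FRR}). We need only Nomizu's theorem, the Hodge theorem and Engel's theorem.

The idea is to pass from $\delbar$ to $d$ in steps, by enlarging the subalgebra $\fg^{0,1}$ one dimension at a time until it becomes $\fg_\IC$. Each intermediate subalgebra $\fs$ defines an elliptic complex on $M$, and the next vector $Z$ to be added acts on its finite-dimensional cohomology. Modulo $\fs$, both $Z$ and $\I Z$ are real vector fields, and real vector fields act with purely imaginary eigenvalues. Hence $Z$ acts nilpotently. A non-invariant class would therefore give rise to one at the next step, and finally to one in de Rham cohomology, contrary to Nomizu's theorem. This proves a Nomizu theorem for all elliptic subalgebras (Theorem~\ref{thm: elliptic}).

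Theorem~\ref{thm: Dolbeault} itself is due to \cite{HST26}; our contribution is the argument just described. Several of its ingredients are familiar. The splitting into invariant forms and their orthogonal complement is used in \cite{CF01}, and the treatment of invariant $(p,0)$-forms as a $\fg^{0,1}$-module follows \cite{Rol09a}. Lemma~\ref{lem: codim one} is part of Dixmier's exact sequence \cite{Dix55}, a special case of the Hochschild--Serre spectral sequence \cite{HS53}. Lemma~\ref{lem: nilpotent} is an infinitesimal variant of the classical Liouville argument that holomorphic representations of complex tori are trivial. On compact Lie groups, the analogous comparison for invariant elliptic structures was studied by Jahnke \cite{Jah19}.

\section{Preliminaries}

Throughout, $M=\Gamma\backslash G$ is a nilmanifold, and all functions and forms are complex-valued.

\subsection{Functions of mean zero}
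Left-invariant vector fields descend to $M$ and trivialise its tangent bundle. They make $C^\infty(M)$ a module over $\fg_\IC=\fg\otimes\IC$. Since $G$ is unimodular, a left-invariant volume form descends to a volume form on $M$ that is preserved by the flows $m\mapsto m\exp(tX)$, $X\in\fg$. Thus $\int_M Xf=0$ for all $f\in C^\infty(M)$. It follows that every \emph{real} vector $X\in\fg$ is skew-Hermitian for the $L^2$-product, and that
\begin{equation}\label{eq: splitting}
C^\infty(M)=\IC\oplus V,\qquad V=\Bigl\{f\in C^\infty(M)\Bigm| \int_M f=0\Bigr\},
\end{equation}
is a direct sum of $\fg_\IC$-modules.

\subsection{Review of Lie algebra cohomology}
Let $\fs\subset\fg_\IC$ be a complex subalgebra and $W$ a $\fg_\IC$-module. We write $H^k(\fs,W)$ for the cohomology of the complex $C^k(\fs,W)=W\otimes\Wedge^k\fs^*$ with differential
\begin{align*}
(d\alpha)(Z_0,\dots,Z_k)={}&\sum_i(-1)^iZ_i\bigl(\alpha(Z_0,\dots,\widehat{Z_i},\dots,Z_k)\bigr)\\
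&+\sum_{i<j}(-1)^{i+j}\alpha([Z_i,Z_j],Z_0,\dots,\widehat{Z_i},\dots,\widehat{Z_j},\dots,Z_k).
\end{align*}
If $Z\in\fg_\IC$ normalises $\fs$, that is, $[Z,\fs]\subset\fs$, then the Lie derivative
\begin{equation}\label{eq: Lie derivative}
(L_Z\alpha)(Z_1,\dots,Z_k)=Z\bigl(\alpha(Z_1,\dots,Z_k)\bigr)-\sum_i\alpha(Z_1,\dots,[Z,Z_i],\dots,Z_k)
\end{equation}
commutes with $d$ and so acts on $H^k(\fs,W)$. It depends $\IC$-linearly on $Z$. For $Z\in\fs$ it acts as zero on cohomology, by Cartan's formula $L_Z=d\iota_Z+\iota_Zd$.

\begin{lem}\label{lem: codim one}
Suppose that $Z\notin\fs$ normalises $\fs$, and let $\fs'$ be the subalgebra $\fs\oplus\IC Z$. If $H^k(\fs',W)=0$, then $L_Z$ is injective on $H^k(\fs,W)$.
\end{lem}

\begin{proof}
The map $\gamma\mapsto(\gamma|_\fs,(\iota_Z\gamma)|_\fs)$ identifies $C^k(\fs',W)$ with $C^k(\fs,W)\oplus C^{k-1}(\fs,W)$. By Cartan's formula for $\fs'$, the differential becomes
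\[
(\alpha,\beta)\longmapsto(d\alpha,\;L_Z\alpha-d\beta).
\]
If $d\alpha=0$ and $L_Z\alpha=d\beta$, then $(\alpha,\beta)$ is closed. By assumption it is exact, and hence so is its first component $\alpha$.
\end{proof}

\subsection{The theorems of Nomizu and Hodge}
We quote two classical results.

\begin{thm}[Nomizu \cite{Nom54}]\label{thm: Nomizu}
The inclusion of $\Wedge^\bullet\fg_\IC^*$ in the de Rham complex of the nilmanifold $M$ induces an isomorphism in cohomology.
\end{thm}

The de Rham complex is $C^\bullet(\fg_\IC,C^\infty(M))$. In view of \eqref{eq: splitting}, the theorem therefore says that $H^k(\fg_\IC,V)=0$ for all $k$.

\begin{thm}[Hodge theorem {\cite[Ch.~IV, \S5]{Wel80}}]\label{thm: Hodge}
An elliptic complex of differential operators between vector bundles on a compact manifold has finite-dimensional cohomology. For any choice of a volume form and of Hermitian metrics on the bundles, each class has a smooth representative that is $L^2$-orthogonal to all exact sections.
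\end{thm}

\section{Nilmanifolds with an elliptic subalgebra}

We now extend Nomizu's theorem from $\fg_\IC$ to a class of subalgebras that includes $\fg^{0,1}$ for every complex structure.

\subsection{Setting and main theorem}

\begin{defin}
A complex subalgebra $\fs\subset\fg_\IC$ is \emph{elliptic} if $\fg+\fs=\fg_\IC$ as real vector spaces. In other words, every vector of $\fg_\IC$ is congruent to a real one modulo $\fs$.
\end{defin}

Any complex subalgebra containing an elliptic one is elliptic.

\begin{thm}\label{thm: elliptic}
Let $M=\Gamma\backslash G$ be a nilmanifold and $\fs\subset\fg_\IC$ an elliptic subalgebra. Then $H^k(\fs,V)=0$ for all $k$. Equivalently, the inclusion of the constants induces isomorphisms $H^k(\fs,\IC)\cong H^k(\fs,C^\infty(M))$.
\end{thm}

\subsection{Proof of Theorem \ref{thm: elliptic}}
In the next two lemmas, $\fs$ is an elliptic subalgebra.

\begin{lem}\label{lem: imaginary}
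The space $H^k(\fs,V)$ is finite-dimensional. If a real vector $X\in\fg$ normalises $\fs$, then all eigenvalues of $L_X$ on $H^k(\fs,V)$ lie in $\I\IR$.
\end{lem}

\begin{proof}
By \eqref{eq: splitting}, $H^k(\fs,V)$ is an $L_X$-invariant direct summand of $H^k(\fs,C^\infty(M))$, so it suffices to prove both claims for the latter space.

The complex $C^\bullet(\fs,C^\infty(M))$ consists of first order differential operators between the trivial bundles $M\times\Wedge^\bullet\fs^*$. Its symbol at a real covector $\xi\in\fg^*$, extended $\IC$-linearly to $\fg_\IC$, is the wedge product with $\xi|_\fs$. If $\xi|_\fs=0$, then the complex vector space $\xi(\fg_\IC)=\xi(\fg)$ is contained in $\IR$, so $\xi=0$. Hence the symbol sequence is exact for $\xi\neq0$. The complex is thus elliptic, and Theorem~\ref{thm: Hodge} gives the first claim.

Let $\lambda$ be an eigenvalue of $L_X$ on $H^k(\fs,C^\infty(M))$, and let $\varepsilon>0$. By \eqref{eq: Lie derivative}, on $C^\infty(M)\otimes\Wedge^k\fs^*$ we have
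\[
L_X=X\otimes1+1\otimes N,
\]
where $N$ is the endomorphism of $\Wedge^k\fs^*$ induced by $\ad X$. It is nilpotent because $\ad X$ is. Rescale a Jordan basis of $N$ so that all non-zero matrix entries equal $\varepsilon$, and declare this basis orthonormal. Then $N$ has operator norm at most $\varepsilon$, while $X\otimes1$ is skew-Hermitian for the resulting $L^2$-product.

By Theorem~\ref{thm: Hodge}, an eigenvector for $\lambda$ is represented by a cocycle $\alpha\neq0$ that is orthogonal to all coboundaries. Since $L_X\alpha-\lambda\alpha$ is a coboundary,
\[
\lambda\|\alpha\|^2=\langle L_X\alpha,\alpha\rangle
=\langle(X\otimes1)\alpha,\alpha\rangle+\langle(1\otimes N)\alpha,\alpha\rangle.
\]
The first term on the right is purely imaginary, and the second has modulus at most $\varepsilon\|\alpha\|^2$. Hence $|\operatorname{Re}\lambda|\leq\varepsilon$. As $\varepsilon$ was arbitrary, $\lambda\in\I\IR$.
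\end{proof}

\begin{lem}\label{lem: nilpotent}
If $Z\in\fg_\IC$ normalises $\fs$, then $L_Z$ is nilpotent on $H^k(\fs,V)$.
\end{lem}

\begin{proof}
Since $\fs$ is elliptic, there are real vectors $X,Y\in\fg$ with
\[
X\equiv Z\quad\text{and}\quad Y\equiv\I Z\pmod{\fs}.
\]
Both normalise $\fs$. As $\fs$ acts trivially on $H^k(\fs,V)$, we have $L_X=L_Z$ and $L_Y=\I L_Z$ on this finite-dimensional space. If $\lambda$ is an eigenvalue of $L_Z$, then both $\lambda$ and $\I\lambda$ lie in $\I\IR$ by Lemma~\ref{lem: imaginary}. So $\lambda=0$.
\end{proof}

We now prove the theorem by induction on the codimension of $\fs$. For $\fs=\fg_\IC$ it is Theorem~\ref{thm: Nomizu}.

Let $\fs\neq\fg_\IC$. Take the last term of the descending central series of $\fg_\IC$ that is not contained in $\fs$, and choose in it a vector $Z\notin\fs$. Then $[Z,\fg_\IC]\subset\fs$, so $Z$ normalises $\fs$. The subalgebra $\fs'=\fs\oplus\IC Z$ is elliptic, and $H^k(\fs',V)=0$ by induction. Thus $L_Z$ is injective on $H^k(\fs,V)$ by Lemma~\ref{lem: codim one}, and it is nilpotent by Lemma~\ref{lem: nilpotent}. Therefore $H^k(\fs,V)=0$. \qed

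\section{Dolbeault cohomology of complex nilmanifolds}

Let $J$ be an integrable left-invariant complex structure, so that $\fg^{0,1}=\{X+\I JX\mid X\in\fg\}$ is a subalgebra of $\fg_\IC$. We write $\Wedge^{p,q}\fg^*$ for the invariant forms of type $(p,q)$, and $H^{p,q}(\fg,J)$ for the $q$-th cohomology of $(\Wedge^{p,\bullet}\fg^*,\delbar)$.

\begin{thm}\label{thm: Dolbeault}
For every complex nilmanifold $(M,J)$ and all $p,q$, the map
\[
\phi_J\colon H^{p,q}(\fg,J)\to H^{p,q}(M,J)
\]
is an isomorphism.
\end{thm}

\subsection{Proof of Theorem \ref{thm: Dolbeault}}
By \eqref{eq: splitting}, the Dolbeault complex $\ka^{p,\bullet}(M)=C^\infty(M)\otimes\Wedge^{p,\bullet}\fg^*$ is the direct sum of the subcomplexes
\[
\Wedge^{p,\bullet}\fg^*\qquad\text{and}\qquad K^{p,\bullet}=V\otimes\Wedge^{p,\bullet}\fg^*.
\]
We must show that $K^{p,\bullet}$ is exact.

For $p=0$ we have $K^{0,\bullet}=C^\bullet(\fg^{0,1},V)$. The subalgebra $\fg^{0,1}$ is elliptic, since $\I X\equiv JX\pmod{\fg^{0,1}}$ for all $X\in\fg$. So $K^{0,\bullet}$ is exact by Theorem~\ref{thm: elliptic}.

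Now let $p$ be arbitrary. For $Z\in\fg^{0,1}$ and $\omega\in\Wedge^{p,0}\fg^*$, Cartan's formula gives $L_Z\omega=\iota_Z\delbar\omega\in\Wedge^{p,0}\fg^*$. Thus the coadjoint action of $\fg^{0,1}$, which is by nilpotent endomorphisms, preserves $\Wedge^{p,0}\fg^*$. By Engel's theorem it is strictly triangular in some basis $\omega_1,\dots,\omega_r$ of this space. This means that
\[
\delbar\omega_j\in\sum_{i<j}\Wedge^{0,1}\fg^*\wedge\omega_i .
\]
By the Leibniz rule, the spaces $F_j=\bigoplus_{i\leq j}K^{0,\bullet}\wedge\omega_i$ form a chain of subcomplexes $0=F_0\subset\dots\subset F_r=K^{p,\bullet}$, and each quotient $F_j/F_{j-1}$ is isomorphic to the exact complex $K^{0,\bullet}$. Hence $K^{p,\bullet}$ is exact. \qed

\subsection{Toroidal foliations and real dimension six}
A connected abelian complex Lie group is toroidal if it has no non-constant holomorphic functions. Both theorems of \cite{FRR19} are special cases of Theorem~\ref{thm: Dolbeault}.

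\begin{cor}\label{cor: FRR}
Let $(M=\Gamma\backslash G,J)$ be a complex nilmanifold. Then $\phi_J$ is an isomorphism in all bidegrees in each of the following cases.
\begin{enumerate}
\item There is an abelian $J$-invariant ideal $\ff\subset\fg$ for which the group $(\Gamma\cap\exp\ff)\backslash\exp\ff$ is toroidal.
\item The real dimension of $M$ is six.
\end{enumerate}
\end{cor}

In the first case, \cite[Section~4]{FRR19} makes three further assumptions: a subgroup of $\Gamma$ projects onto a lattice in $G/\exp\ff$, the conjecture holds for the resulting nilmanifold, and $\fg^{0,1}$ contains a certain subalgebra adapted to toroidal coordinates. None of these is needed.

\begin{exam}
The six-dimensional case that motivated \cite{FRR19} is $\fg=\fh_7$. Here $e^1,e^2,e^3$ are closed,
\[
de^4=e^1\wedge e^2,\qquad de^5=e^1\wedge e^3,\qquad de^6=e^2\wedge e^3,
\]
and $Je_{2j-1}=e_{2j}$. The induction can be run along the chain
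\[
\fs_0=\fg^{0,1},\qquad \fs_1=\fs_0\oplus\IC e_5,\qquad \fs_2=\fs_1\oplus\IC e_3,\qquad \fs_3=\fs_2\oplus\IC e_1=\fg_\IC,
\]
with $(X,Y)=(e_5,e_6)$, $(e_3,e_4)$ and $(e_1,e_2)$ in Lemma~\ref{lem: nilpotent}. The ideal $\fs_2\cap\fg=\langle e_3,\dots,e_6\rangle$ defines the foliation used in \cite{FRR19}. Depending on $\Gamma$, its leaves are compact tori, toroidal theta groups or toroidal wild groups. The chain above is the same in all three cases, because every cohomology group in the proof is taken on the compact manifold $M$.
\end{exam}

\end{document}
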